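\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\newtheorem{teor}{Theorem}[section]
\newtheorem{lem}[teor]{Lemma}
\newtheorem{prop}[teor]{Proposition}
\newtheorem{cor}[teor]{Corollary}
\newcommand{\bF}{{\bf F}}
\newcommand{\bP}{{\bf P}}
\newcommand{\bT}{{\bf T}}
\newcommand{\Fb}{\overline{\bf F}_q}
\newcommand{\Tr}{{\rm Tr}}
\newcommand{\ord}{\operatorname{ord}}

\title{Exceptional Quotients of Powers of Additive Polynomials and a Theorem of Hollmann and Xiang}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We determine, in every characteristic and for all positive exponents, the exceptional rational functions $P(X)^a/R(X)^b$ with $P$ and $R$ additive. This gives a converse to the Hollmann--Xiang construction of permutation polynomials related to Dickson polynomials. We also extend their criterion to arbitrary coefficients.
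\end{abstract}

\section{Introduction}

Let $q=p^m$ with $p$ prime. A polynomial that induces a bijection of $\bF_q$ is a {\it permutation polynomial} (PP) of $\bF_q$. A rational function over $\bF_q$ is {\it exceptional} if it permutes $\bP^1(K)$ for infinitely many finite extensions $K$ of $\bF_q$. A polynomial is {\it additive} if it has the form $\sum c_iX^{p^i}$. In characteristic $2$ we write $T_k(X)=X+X^2+\cdots+X^{2^{k-1}}$.

The Dickson polynomial $D_n(X,c)$ is determined by $D_n(y+c/y,c)=y^n+(c/y)^n$. For $c\in\bF_q^*$ it permutes $\bF_q$ exactly when $\gcd(n,q^2-1)=1$; see \cite{lmt}. In characteristic $2$ one has \cite{cm}
\begin{equation}\label{dick}
D_{2^k-1}(X,\lambda^2)=\lambda^{-2}X^{2^k+1}\,T_k(\lambda/X)^2 .
\end{equation}

Suppose for the moment that $p=2$, that $1\le k,r<m$ and that $kr\equiv1\pmod m$. Put $\sigma=2^k$, $\Tr=T_m$ and $\bT_e=\{x\in\bF_q\mid\Tr(x)=e\}$, and let
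\[
f_\alpha(X)=\alpha\Tr(X)+\sum_{i=0}^{r-1}X^{\sigma^i},\qquad
H_{\alpha,\gamma}(X)=\gamma\Tr(X)+\frac{f_\alpha(X)^{\sigma+1}}{X^2}.
\]

\begin{teor}[Hollmann and Xiang \cite{hx}]\label{HX}
For $\alpha,\gamma\in\bF_2$, the polynomial $H_{\alpha,\gamma}$ induces bijections $\bT_0\to\bT_0$ and $\bT_1\to\bT_{r+(\alpha+\gamma)m}$. Thus it is a PP of $\bF_q$ exactly when $r+(\alpha+\gamma)m$ is odd.
\end{teor}

Up to additive bijections, each of the permutations $H_{\alpha,0}$ is an exceptional function $X^{2^k+1}/T_k(X)^2$ with $k$ odd (see Section 2). We ask what happens when the two additive polynomials, the two exponents and the characteristic are all allowed to vary. So let $p$ be arbitrary again, and consider
\[
F=P^a/R^b,\qquad A=\deg P,\quad B=\deg R,\quad e_0=a-b,\quad e_\infty=aA-bB .
\]
We call $F$ {\it reduced} if $P,R\in\bF_q[X]$ are separable additive polynomials with no common nonzero root, $a$ and $b$ are coprime positive integers, and $e_0,e_\infty>0$. Section 2 shows that the general case comes down to this one. Our main result is the following.

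\begin{teor}\label{main}
A reduced function $F=P^a/R^b$ is exceptional over $\bF_q$ if and only if one of the following holds.

{\rm (i)} $A=B=1$ and $\gcd(e_0,q-1)=1$.

{\rm (ii)} One of $P,R$ has degree $1$, the other is a binomial with no root in $\bF_q^*$, the ratio $e_0/e_\infty$ is an integral power of $p$, and $\gcd(e_0,q-1)=1$.

{\rm (iii)} $p=2$ and $F=c\,X^{2^k+1}/T_k(\lambda X)^2$.

{\rm (iv)} $p=2$ and $F=c\,T_k(\lambda X)^{2^k+1}/X^{2^k}$.

\noindent In {\rm (iii)} and {\rm (iv)} we have $c,\lambda\in\bF_q^*$, $k\ge3$ and $\gcd(k,2m)=1$.
\end{teor}

For the exponents of Theorem~\ref{HX} this gives a converse over a fixed field. In the next two statements $p=2$, and $k,r,\sigma$ are as in that theorem.

\begin{cor}\label{fixed}
Let $P,R$ be additive PPs of $\bF_q$ with $q\ge4\big((\sigma+1)\deg P+2\deg R\big)^4$, and let $L$ be the map $P\circ R^{-1}$. Then $L(x)^{\sigma+1}/x^2$ permutes $\bF_q^*$ if and only if, for some $c,c'\in\bF_q^*$, one of the following holds.

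{\rm (a)} $L(x)=cx^{2^i}$ with $\gcd(2^i(\sigma+1)-2,\,q-1)=1$.

{\rm (b)} $k$ is odd and $L(x)=cT_k^{-1}(c'x)$. Here $T_k^{-1}$ is one of the maps $f_0,f_1$.

{\rm (c)} $k$ is odd and $L(x)=cT_k(c'x^{2/\sigma})$.
\end{cor}

We also settle, for all $m$ and $k$, what happens when $\alpha$ and $\gamma$ range over the whole field.

\begin{teor}\label{coef}
Let $\alpha,\gamma\in\bF_q$. Then $H_{\alpha,\gamma}$ is a PP of $\bF_q$ if and only if $\alpha\in\bF_2$ and $r+\alpha m+\Tr(\gamma)=1$ in $\bF_2$.
\end{teor}

The four families in Theorem~\ref{main} are known, and what is new is that there are no others. Family (ii) comes from Cohen's sublinearized polynomials \cite{cohen}. Family (iv) is due to M\"uller, Cohen and Matthews \cite{cm}, and is closely related to Dobbertin's polynomials \cite{dob}. Dempwolff and M\"uller \cite{dm} constructed permutations $L(X)X^j$ with $L$ additive and obtained translation planes from them. Chen and Mesnager \cite{chm} constructed permutations $L(X)/X^{Q+1}$, where $Q$ is a power of $p$. The classical model for a converse is Payne's theorem \cite{payne} on permutations $L(X)/X$.

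Indecomposable exceptional polynomials whose degree is not a power of $p$ were classified in \cite{fgs,gz,grz}, and one version of the preprint \cite{fan} announces a classification of all exceptional polynomials. Such results concern our functions only when $A=1$ or $B=1$. Much less is known about exceptional rational functions; see \cite{dz}. The only classification we use is that of exceptional polynomials of degree prime to $p$.

In Section 2 we set up a duality and show that the listed functions are exceptional. Section 3 shows that the list is complete. In Section 4 we return to the polynomials $H_{\alpha,\gamma}$.

\section{Relating $P^a/R^b$ to Dickson Polynomials}

We use the basic theory of exceptional functions as found in \cite{fgs,gtz,zieve}. In particular, a composition of functions over $\bF_q$ is exceptional if and only if each factor is.

Let $F=P^a/R^b$ be nonconstant, with arbitrary additive $P,R$ and positive $a,b$. Every additive polynomial is a $p^i$-th power of a separable one. A common divisor of $a$ and $b$ splits off as an outer power map, and the common roots of $P$ and $R$ split off as an inner additive polynomial. After these steps, suppose $F$ is exceptional, so that $F(0)\ne F(\infty)$. If $e_0e_\infty\ne0$, then $F$ or $1/F$ is reduced. If $e_0e_\infty=0$, then $a$ and $b$ are powers of $p$, so $F$ is a quotient of two additive polynomials. This remains true after composing with the M\"obius maps that send $F(0),F(\infty)$ to $0,\infty$. So it is enough to study reduced functions.

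A reduced $F$ has a zero of order $e_0$ at $0$ and zeros of order $a$ at the nonzero roots of $P$. It has a pole of order $e_\infty$ at $\infty$ and poles of order $b$ at the nonzero roots of $R$. If $AB>1$, then $F$ is separable, because $F'=0$ would make $P$ and $R$ proportional.

The next proposition extends \cite[Theorem 1]{chm}. The use of Gauss sums to pass between (iii) and (iv) goes back to Dillon and Dobbertin; see \cite{dd}.

\begin{prop}\label{dual}
Let $F=P^a/R^b$ be reduced and let $d=\gcd(aA,bB)$, which is a power of $p$. There is a reduced function
\[
\tilde F=\tilde P^{\,aA/d}/\tilde R^{\,bB/d},\qquad \deg\tilde P=B,\quad\deg\tilde R=A,
\]
that permutes $\bP^1(K)$ for the same finite extensions $K$ of $\bF_q$ as $F$ does. It has $\tilde e_0=e_\infty/d$ and $\tilde e_\infty=ABe_0/d$. If $P=X$ and $R=\sum c_iX^{p^i}$, we may take $\tilde R=X$ and $\tilde P=-\sum c_i^{p^{-i}}X^{B/p^i}$. The same holds with the roles of $P$ and $R$ exchanged.
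\end{prop}

\begin{proof}
Regard $P$ and $R$ as elements of the skew ring $\bF_q[\tau,\tau^{-1}]$, where $\tau(x)=x^p$. This ring is left and right Euclidean. Its anti-automorphism $(\sum c_i\tau^i)^*=\sum\tau^{-i}c_i$ gives the adjoint for the trace form of every $K$.

Since $P,R$ have no common right factor, $P^*,R^*$ have no common left factor. By Ore's theory \cite{ore}, their least common right multiple is $P^*Y=-R^*Z$, where $Y$ and $Z$ have $B$ and $A$ roots in $\Fb$ respectively and no common nonzero root. Multiply on the right by a power of $\tau$ so that the lowest term of $P^*Y$ has degree $0$ in $\tau$. Then $Y=\tilde P^A$ and $Z=\tilde R^B$, with $\tilde P,\tilde R$ separable additive polynomials of degrees $B,A$. The last three assertions follow.

Let $U=\{(P(t),R(t))\mid t\in K\}$. Its orthogonal complement in $K^2$ is
\[
U^\perp=\{(y,x)\mid P^*(y)+R^*(x)=0\}=\{(\tilde P(t)^A,\tilde R(t)^B)\mid t\in K\},
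\]
since the last set lies in $U^\perp$ and has $|K|$ elements. The space $U$ meets both coordinate axes trivially if and only if $U^\perp$ does. If this fails, neither function is a permutation, so assume that it holds. Then $F$ is a permutation if and only if
\[
\Sigma_U(\chi):=\sum_{0\ne(y,x)\in U}\chi^a(y)\chi^{-b}(x)=0
\]
for every nontrivial character $\chi$ of $K^*$. The same is true of $\tilde F$ and $U^\perp$.

The characters $\chi^a$ and $\chi^b$ are not both trivial. If one of them is, then $\Sigma_U(\chi)=\Sigma_{U^\perp}(\bar\chi)=0$. Otherwise, expanding both in additive characters gives
\[
g(\chi^{-a})\,g(\chi^{b})\,\Sigma_U(\chi)=|K|\,\Sigma_{U^\perp}(\bar\chi),
\]
where the Gauss sums $g(\cdot)$ are nonzero.
\end{proof}

By the explicit formulas, $F$ satisfies (ii) if and only if $\tilde F$ does, and $F$ satisfies (iv) if and only if $\tilde F$ satisfies (iii).

\begin{prop}\label{suff}
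The functions in {\rm (i)--(iv)} are exceptional.
\end{prop}

\begin{proof}
Case (i) is clear. Case (iii) follows from (\ref{dick}), since $\gcd(2^k-1,q^2-1)=1$ if and only if $\gcd(k,2m)=1$. Case (iv) follows by duality.

In case (ii) we may assume $P=X$, again by duality. Put $e=e_\infty$ and $e_0=p^se$, so that $b(B-1)=e(p^s-1)$. Since $\gcd(b,e)=1$, the number $N=(B-1)/e$ is an integer, and $bN=p^s-1$. Up to a constant factor, $1/F=f(X^{-e})$ with $f(u)=u(u^N-c)^b$, where $c$ is not an $N$-th power in $\bF_q$. If $[K:\bF_q]$ is a large prime, then $X^e$ permutes $K$ and $c$ is not an $N$-th power in $K$.

We recall the argument of \cite{cohen} that $f$ is then injective on $K$. Let $\Lambda(x)=x^{p^s}-cx$, so that $f(x^b)=\Lambda(x)^b$. If $f(u)=f(u')$ with $u\ne u'$ in $K$, we can choose $b$-th roots $x,x'$ of $u,u'$ with $\Lambda(x)=\Lambda(x')$. Then $x'/x=(u^N-c)/(u'^N-c)\in K$, so $(x-x')^b\in K$. The $N$-th power of this element is $c$, a contradiction.
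\end{proof}

The link with Theorem~\ref{HX} is \cite[Proposition 2.3]{hx}. If $r+\alpha m$ is odd, then either $k$ is odd and $f_\alpha^{-1}=T_k$, or $m-k$ is odd and $f_\alpha^{-1}=T_{m-k}^\sigma$. Accordingly $H_{\alpha,0}\circ f_\alpha^{-1}$ is $X^{2^k+1}/T_k^2$ or the $\sigma$-th power of $X^{2^{m-k}+1}/T_{m-k}^2$.

\section{Proof of the Main Theorem}

We first fix some language. Let $F\in\bF_q(X)$ be separable and let $T$ be transcendental. The {\it sheets} of $F$ are the roots of $F(X)=T$. They are permuted by the Galois groups $G\subseteq\hat G$ of this equation over $\Fb(T)$ and $\bF_q(T)$. The {\it Frobenius coset} of $G$ in $\hat G$ consists of the elements acting on constants as $x\mapsto x^q$.

The {\it orbitals} are the $G$-orbits on ordered pairs of sheets. They correspond to the geometric components of the curve $F(X)=F(Y)$. The function $F$ is exceptional if and only if the Frobenius coset fixes no orbital other than the diagonal.

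Block systems of $G$ (of $\hat G$) correspond to decompositions $F=g\circ h$ over $\Fb$ (over $\bF_q$), and the block size is $\deg h$. The orbits of an inertia group correspond to the points of a fibre, and their sizes are the ramification indices.

We need one classification result; see \cite{muller} or \cite{zieve}.

\begin{teor}\label{tameclass}
An indecomposable exceptional polynomial over $\bF_q$ of degree $\ell>1$ prime to $p$ equals $D_\ell(X,c)$ for some $c\in\bF_q$, up to composition on both sides with linear polynomials over $\bF_q$. Here $\ell$ is an odd prime. If $c\ne0$, then $\ell\nmid q^2-1$, so $\ell\ge5$.
\end{teor}

If $c\ne0$, the finite critical values of $D_\ell(X,c)$ are $\pm2c^{\ell/2}$. The fibre over each consists of one simple point and $(\ell-1)/2$ double points.

Our first lemma is a variant of Jordan's theorem on primitive groups.

\begin{lem}\label{jordan}
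Let $F$ be separable and exceptional. If a subgroup of $G$ is transitive on a set $\Delta$ of sheets and fixes all other sheets, then $\Delta$ is a block of $G$.
\end{lem}

\begin{proof}
Every $\hat G$-translate of $\Delta$ has the same property. Say that an orbital {\it dominates} a translate if it contains more than half of the ordered pairs of distinct sheets in that translate. At most one orbital does so.

Let $\Delta_1\ne\Delta_2$ be translates with $i=|\Delta_1\cap\Delta_2|>0$. Applying the two subgroups shows that a single orbital $\Gamma$ contains both $(\Delta_1\setminus\Delta_2)\times\Delta_2$ and $\Delta_1\times(\Delta_2\setminus\Delta_1)$. The digraph induced by $\Gamma$ on $\Delta_1$ is vertex-transitive. Its out-degree is at least $i$ and its in-degree is at least $|\Delta|-i$. So its degree is at least $|\Delta|/2$, and $\Gamma$ dominates $\Delta_1$. In the same way $\Gamma$ dominates $\Delta_2$.

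Hence, if $\Delta$ is not a block, some orbital $\Gamma$ dominates $\Delta$ and every translate meeting $\Delta$. As $G$ is transitive, $\phi\Delta$ meets $\Delta$ for some $\phi$ in the Frobenius coset. Both $\Gamma$ and $\phi\Gamma$ dominate $\phi\Delta$. So $\phi\Gamma=\Gamma$, a contradiction.
\end{proof}

From now on $F=P^a/R^b$ is reduced and exceptional, and $AB>1$.

\begin{lem}\label{div}
{\rm (i)} If $A>1$ and $p\nmid a$, then $e_0\mid A-1$. If also $B=1$, then $P/X\in\bF_q[X^{e_0}]$.

{\rm (ii)} If $B>1$ and $p\nmid b$, then $e_\infty\mid B-1$. If also $A=1$, then $R/X\in\bF_q[X^{e_\infty}]$.
\end{lem}

\begin{proof}
(i) The completions at the nonzero roots of $P$ all equal the tame Galois extension $\Fb((T^{1/a}))$ of $\Fb((T))$. The completion at $0$ has degree $e_0$, which is prime to $a$. So the subgroup of inertia fixing $T^{1/a}$ is transitive on the $e_0$ sheets at $0$ and fixes the others.

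By Lemma~\ref{jordan}, $F=g\circ h$ over $\Fb$, where $h$ has degree $e_0$ and is totally ramified at $0$. As $\deg F=e_0+a(A-1)$, we get $e_0\mid A-1$. If $B=1$, then $h$ is also totally ramified at $\infty$, so we may take $h=X^{e_0}$. The roots of $P$ are then stable under multiplication by $e_0$-th roots of unity, which gives the claim.

(ii) Apply the same argument to the poles, noting that $\gcd(e_\infty,b)=\gcd(aA,b)=1$.
\end{proof}

\begin{lem}\label{mono}
We have $A=1$ or $B=1$.
\end{lem}

\begin{proof}
Suppose not. By Proposition~\ref{dual} we may assume $1<A\le B$. Since $p\mid e_\infty$, Lemma~\ref{div}(ii) forces $p\mid b$. Hence $p\nmid a$, and $e_0\le A-1$ by Lemma~\ref{div}(i).

Let $\nu$ be transcendental, and let $V$ be the $\bF_p$-space of solutions $(t,t')$ of
\begin{equation}\label{sys}
P(t')=\nu^bP(t),\qquad R(t')=\nu^aR(t)
\end{equation}
in an algebraic closure of $\bF_q(\nu)$. The Jacobian of (\ref{sys}) is a nonzero element of $\bF_q(\nu)$, so $V$ is finite and its elements are separable over $\bF_q(\nu)$. For a nonzero solution, $t$ and $t'$ are distinct and transcendental, $F(t)=F(t')$, and $\nu\in\bF_q(t,t')$.

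Therefore distinct geometric Galois orbits on $V\setminus\{0\}$ give distinct non-diagonal components of $F(X)=F(Y)$. The size of an orbit is the degree of $\nu$ on its component. Since $F$ is exceptional, the Frobenius coset acting on $V$ fixes none of these orbits. In particular, no element of that coset fixes a nonzero vector.

{\it Step 1: inertia at $\nu=1$.} Fix a valuation with $\ord(\nu-1)=1$, and put $\delta=t'-t$. Then
\[
P(\delta)=(\nu^b-1)P(t),\qquad R(\delta)=(\nu^a-1)R(t),
\]
where $w:=\ord(\nu^b-1)\ge2$ and $\ord(\nu^a-1)=1$.

Let $W$ be the subspace of solutions with $\ord t\ge0$. For these, $\delta$ reduces to a common root of $P$ and $R$, so $\ord\delta=\ord P(\delta)\ge2$. Use the unknowns $\delta_1=\delta/(\nu-1)$ and $t$, and divide both equations by $\nu-1$. The system then reduces to $\delta_1=0$, $R(t)=0$, which has $B$ simple solutions. By Hensel's lemma, $|W|=B$.

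Now let $\ord t=-\rho<0$. Then
\[
\ord P(\delta)=w-A\rho>1-B\rho=\ord R(\delta).
\]
This excludes $\ord\delta>0$. If $\ord\delta<0$, then $w/A-\rho=1/B-\rho$, which is false. So $\delta$ reduces to a nonzero root of $P$. Then $R(\delta)$ is a unit, and $\rho=1/B$. The inertia orbit of $(t,t')$ thus has at least $B$ elements. They all have the same residue of $\delta$, so they lie in one coset of $W$. Hence inertia is transitive on every coset of $W$ other than $W$ itself.

{\it Step 2: $W$ is Galois stable.} Let $\phi$ lie in the Frobenius coset, so that $\phi-1$ is invertible on $V$. Suppose $(\phi-1)x\in W$ with $x\notin W$. By Step 1, $\phi x=\iota x$ for some $\iota$ in the inertia group. Then $\iota^{-1}\phi$ fixes $x$, which is impossible. So $(\phi-1)^{-1}W=W$, and $\phi W=W$. The Frobenius coset generates the Galois group, so the claim follows.

{\it Step 3: counting zeros and poles.} Let $\mathcal C$ be the set of components arising from $W\setminus\{0\}$. The degrees of $\nu$ on them add up to $B-1$. Each has a distinct conjugate in $\mathcal C$, so each degree is less than $B/2$. In this step $\ord$ is the normalized valuation at a place of a member of $\mathcal C$.

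Suppose $t$ and $t'$ have a common pole. The function $\Theta=R/P^{B/A}$ satisfies $\Theta(X)=\Theta(\infty)+O(X^{-(B-B/p)})$ at infinity, with $\Theta(\infty)\ne0,\infty$. So
\[
\nu^{\,a-bB/A}=\Theta(t')/\Theta(t)
\]
differs from $1$ by a function of order at least $B/2$. The exponent is prime to $p$, so $\nu$ has local degree at least $B/2$. This is impossible.

So at a pole of $t$, the value of $t'$ is a nonzero root of $R$, and (\ref{sys}) gives $\ord t=-(b/A)\ord\nu$. Let $D$ be the sum of the degrees of $t$ on the members of $\mathcal C$. Then
\[
D\le b(B-1)/A<a .
\]
By symmetry, the same bound holds for $t'$.

If exactly one of $t,t'$ vanishes at a place, then the value of the other is a nonzero root of $P$. The second equation of (\ref{sys}) then shows that the order of vanishing is a multiple of $a$, contrary to the bound. So $t$ and $t'$ have the same zeros. For $t$ near $0$, the equation $F(t')=F(t)$ has only $e_0-1$ solutions $t'\ne t$ near $0$. Hence $D\le e_0-1\le A-2$.

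Finally, consider a zero of $\nu$ at which $t$ is finite. By (\ref{sys}), $t'$ vanishes there, hence so does $t$. Then $b\ord\nu=\ord(t'/t)=a\ord\nu$, which is absurd. So every zero of $\nu$ is a pole of $t$, and $D=b(B-1)/A$. As $D$ is an integer, $A\mid b$. Thus $D\ge B-1\ge A-1$, a contradiction.
\end{proof}

We now treat the case $P=X$. Write $R=\sum c_iX^{p^i}$ and $e=e_\infty$. Then
\begin{equation}\label{econg}
p^i\equiv1\pmod e\quad\mbox{whenever }c_i\ne0 .
\end{equation}
If $p\nmid b$, this is Lemma~\ref{div}(ii). If $p\mid b$, apply Lemma~\ref{div}(i) to $\tilde F=\tilde P^a/X^{bB}$, which has $\tilde e_0=e$. It follows that $1/F=f(X^{-e})$, where
\[
f(u)=uS(u)^b,\qquad S(u)=\sum_i c_iu^{(B-p^i)/e}.
\]
Both $X^e$ and $f$ are exceptional, so $\gcd(e,q-1)=1$. The polynomial $S$ is separable and $S(0)\ne0$. Let $j$ be the least positive index with $c_j\ne0$, and put
\[
N=\frac{B-1}{e},\qquad \kappa=\frac{p^j-1}{e},\qquad n=\deg f=1+bN=\frac{e_0}{e}.
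\]
Thus $S=c_0u^N+c_ju^{N-\kappa}+\cdots$ in decreasing powers of $u$.

\begin{lem}\label{factors}
If $f=g\circ h$ with polynomials $g,h$ and $h(0)=0$, then $0$ is a simple root of $g$ and of $h$, and all their other roots have multiplicity $b$.
\end{lem}

\begin{proof}
Only the nonzero roots of $g$ need comment. The statement for $h$ gives $\deg h\equiv1\pmod b$. If $v\ne0$ is a root of $g$ of multiplicity $\mu$, then all roots of $h-v$ have multiplicity $b/\mu$. So $b/\mu$ divides $\deg h$, and $\mu=b$.
\end{proof}

\begin{lem}\label{tame}
If $p\nmid n$, then $F$ is as in Theorem~\ref{main}{\rm (iii)}.
\end{lem}

\begin{proof}
Write $f=C_0u^n+C_1u^{n-\epsilon}+\cdots$ with $C_0C_1\ne0$. Here $\epsilon$ is $\kappa$ times the $p$-part of $b$. If $\epsilon=1$, then $e=p^j-1$, which forces $p=2$. Then $b$ and $N$ are odd, so $n$ is even, contrary to hypothesis. Hence $\epsilon\ge2$.

By Theorem~\ref{tameclass}, $f$ is a polynomial in $D_\ell(u-u_0,c)$ for some $u_0,c\in\bF_q$ and some odd prime $\ell\mid n$. So $f(u_0+y+c/y)$ involves only powers of $y^\ell$. The coefficient of $y^{n-1}$ is $nC_0u_0$, so $u_0=0$. As $f'(0)\ne0$, we have $c\ne0$, and so $\ell\ge5$. The coefficient of $y^{n-2}$ now shows that $\epsilon=2$.

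Apply Lemma~\ref{factors} with $h=D_\ell(u,c)$. It gives $b=1$ if $p$ is odd, and $b=2$ if $p=2$. In both cases $e=b(Q-1)/2$ with $Q=p^j$. Then $p$ has order $j$ modulo $e$, so by (\ref{econg}) all exponents of $R$ are powers of $Q$. Therefore
\[
f=\sum_{i\ge0}c_{ij}^{\,b}\,u^{\,n-2(Q^i-1)/(Q-1)},\qquad n\equiv3\pmod Q .
\]
In particular $Q\ne3$. If $Q>3$, then with $u=y+c/y$ we have
\[
f=y^{n-3}(C_0u^3+C_1u)+O(y^{n-2Q}).
\]
The coefficient of $y^{n-6}$ is $C_0c^3\ne0$. So $\ell\mid6$, a contradiction.

Thus $Q=2$, $b=2$ and $e=1$. With $B=2^{k-1}$ we get $a=2^k+1$ and $n=2^k-1$. By (\ref{dick}), the difference $f-C_0D_n(u,c)$ involves only the monomials $u^{2^k+1-2^{i+1}}$ with $1\le i<k$. After the substitution $u=y+c/y$ it involves only powers of $y^\ell$.

Suppose this difference is nonzero. Its degree $n_1$ is odd, and it has no term of degree $n_1-2$ in $u$. So both $y^{n_1}$ and $y^{n_1-2}$ occur after the substitution, which is impossible. Hence $f=C_0D_n(u,c)$. By (\ref{dick}), $F$ has the form in (iii). Exceptionality gives $\gcd(k,2m)=1$, and $k\ge3$ because $B>1$.
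\end{proof}

The next proof counts the sheets that distinguish a given pair of sheets, a device used by Babai \cite{babai} for primitive groups.

\begin{lem}\label{wild}
If $p\mid n$, then $F$ is as in Theorem~\ref{main}{\rm (ii)}.
\end{lem}

\begin{proof}
Write $n=p^sn'$ with $p\nmid n'$. Since $bN\equiv-1\pmod p$, we have $p\nmid b$. The polynomial $R-c_0X$ is the $p^j$-th power of a separable additive polynomial. So $S=c_0u^N+S_1^{p^j}$, where $S_1$ is separable, $S_1(0)\ne0$, and
\[
M:=\deg S_1=(B/p^j-1)/e<N/p^j .
\]
Therefore
\[
f'=S^{b-1}S_1^{p^j},\qquad f=c_0^b\,u^n\Big(1+\frac{S_1^{p^j}}{c_0u^N}\Big)^b .
\]
So the finite critical points of $f$ with nonzero value are the $M$ roots $u_0$ of $S_1$, and $f(u_0)=c_0^bu_0^n$. The ramification index at $u_0$ is at most $p^j+1$. It equals $p^{\min(s,j)}$ if $s\ne j$.

\medskip\noindent{\bf Case 1.} $n'=1$. If $B=p^j$, then $R$ is a binomial and $e_0=p^se$. Since $F$ is injective on $\bP^1(\bF_q)$, $R$ has no root in $\bF_q^*$. So (ii) holds.

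Suppose $B>p^j$, so that $M>0$. We have $e(p^s-1)=b(B-1)$. If $s=j$, this gives $0<b<e<p^j$ and $b\equiv e\pmod{p^j}$, which is impossible. So $s\ne j$. The values $f(u_0)$ are distinct, so each $u_0$ is the only ramified point in its fibre. By Lemma~\ref{jordan}, $f$ has an inner factor of degree $p^{\min(s,j)}$ that is totally ramified at $u_0$ and at $\infty$. Such a factor is inseparable, a contradiction.

\medskip\noindent{\bf Case 2.} $n'>1$. We reach a contradiction in three steps.

{\it Step 1: $n'\nmid\kappa$.} If $B=p^j$, then $\kappa=N$, which is prime to $n$. So let $B>p^j$, and suppose $n'\mid\kappa$. Let $Q>1$ be the least power of $p$ that is $1$ modulo $e$. Then $e<Q$ and $Qp^j\le B$. Since $n\equiv B\equiv1\pmod N$, there is a power $p^i<B$ with $p^in'\equiv1\pmod N$.

If $p^i\le Q$, then $1<p^in'\le Q\kappa<N$, which is impossible. If $p^i>Q$, then $n'$ and $B/p^i$ are congruent modulo $N$ and both lie between $0$ and $N$. So $n'$ is a power of $p$, which is also impossible.

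{\it Step 2: $f$ has an outer factor over $\bF_q$ of degree greater than $1$ and prime to $p$.} View the sheets of $f$ in an algebraic closure of $\bF_q((1/T))$. The inertia group $I$ at $T=\infty$ is transitive on them. Fix a sheet $\omega$ and normalize $\ord(1/\omega)=1$. Any sheet $y=z\omega$ satisfies
\begin{equation}\label{loc}
z^n(1+cz^{-\kappa}\omega^{-\kappa}+\cdots)=1+c\omega^{-\kappa}+\cdots,\qquad c=bc_j/c_0\ne0 .
\end{equation}
So the residue $\zeta$ of $y/\omega$ is an $n'$-th root of unity, and each such root arises from $p^s$ sheets.

Say that $\omega$ and $y$ lie in the same {\it cluster} if $\zeta=1$, and in the same {\it family} if $\zeta^\kappa=1$. Both are equivalence relations. By Step 1 there is more than one family. An element of $I$ that preserves one cluster preserves every cluster.

If $\zeta^\kappa\ne1$, then (\ref{loc}) gives $\ord(z-\zeta)=\kappa/p^s$. As $p\nmid\kappa$, the stabilizer $I_\omega$ is transitive on the cluster of $y$. Let $\Gamma(x,y)$ denote the orbital of $(x,y)$. We have shown that, for sheets $x,y$ in different families, $\Gamma(x,y)$ depends only on their clusters.

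For a cluster $\mathcal K$ in the family of $\omega$, let $\mu(\mathcal K)$ be the least number of sheets that must be removed from $\mathcal K$ to make $\Gamma(\omega,\cdot)$ constant on the rest. Let $\mu$ be the sum of these numbers. It does not depend on $\omega$, because $I$ is transitive.

Let $\mathcal K_0$ be the cluster of $\omega$. Some element of the decomposition group lies in the Frobenius coset and fixes $\omega$. It preserves $\mathcal K_0$ and moves every non-diagonal orbital. So $\Gamma(\omega,\cdot)$ takes each value at most $(p^s-1)/2$ times on $\mathcal K_0\setminus\{\omega\}$. It follows that $p^s\ge3$ and $2\mu(\mathcal K_0)>p^s$.

Define the $\hat G$-invariant quantity
\[
\partial(\omega,x)=\#\{y\mid\Gamma(\omega,y)\ne\Gamma(x,y)\}.
\]
Suppose $x$ is not in the family of $\omega$. Then $\Gamma(x,\cdot)$ is constant on each cluster in the family of $\omega$, and vice versa. Hence $\partial(\omega,x)\ge2\mu$.

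Suppose instead that $x\in\mathcal K_0$. Only sheets $y$ in the family of $\omega$ contribute to $\partial(\omega,x)$. An element of $I$ taking $\omega$ to $x$ preserves every cluster. So on a cluster $\mathcal K$ in this family, $\Gamma(\omega,\cdot)$ and $\Gamma(x,\cdot)$ each agree with one and the same constant outside $\mu(\mathcal K)$ sheets. Thus $\mathcal K$ contributes at most $2\mu(\mathcal K)$, while $\mathcal K_0$ contributes at most $p^s<2\mu(\mathcal K_0)$. Hence $\partial(\omega,x)<2\mu$.

The connected components of the relation $\partial<2\mu$ form a block system of $\hat G$. Each block is a union of clusters and lies within one family. This proves the claim.

{\it Step 3.} By Step 2 and Theorem~\ref{tameclass}, $f=g\circ h$ with $h(0)=0$, where $g$ is linearly equivalent to a polynomial $D_\ell(X,c')$ with $\ell\ge3$ and $\ell\ne p$. The derivative $g'$ has degree $\ell-1$. By Lemma~\ref{factors}, the roots of $g$ account for only $(b-1)(\ell-1)/b$ of its zeros. So $g$ has a nonzero finite critical value.

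The ramified points of $g$ over this value have indices adding up to at least $\ell-1$. Hence the sum $\Sigma$ of the ramification indices of $f$ at the roots of $S_1$ satisfies
\[
\Sigma\ge n(\ell-1)/\ell\ge 2n/3 .
\]
If $b\ge2$, then either $p\ge3$ or $b\ge3$, and so
\[
\Sigma\le M(p^j+1)<N(1+p^{-j})\le 2bN/3<2n/3 .
\]
If $b=1$, then $en=B+e-1$. As $n'>1$, we have $0<e-1<p^j$, so $s<j$. Then $\Sigma=Mp^s<n/2$. In both cases we have a contradiction.
\end{proof}

\noindent{\bf Proof of Theorem~\ref{main}.} Sufficiency is Proposition~\ref{suff}. Let $F$ be exceptional. If $A=B=1$, then $F=cX^{e_0}$ and (i) holds. Otherwise exactly one of $A,B$ equals $1$, by Lemma~\ref{mono}. If $A=1$, then Lemmas~\ref{tame} and~\ref{wild} give (iii) or (ii). If $B=1$, they apply to $\tilde F$, so $F$ satisfies (iv) or (ii). \qed

\section{Consequences for $L(X)^{\sigma+1}/X^2$ and $H_{\alpha,\gamma}(X)$}

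In the two proofs below, $p=2$ and $k,r,\sigma$ are as in Theorem~\ref{HX}.

\medskip\noindent{\bf Proof of Corollary~\ref{fixed}.} Sufficiency follows from Proposition~\ref{suff}. Conversely, suppose that $P^{\sigma+1}/R^2$ is injective on $\bF_q^*$. Removing a common inner additive factor does not change $L$. So we may assume $P=P_1^{2^i}$ and $R=R_1^{2^j}$, with $P_1,R_1$ separable and without a common nonzero root. Let $F=P_1^a/R_1^b$, where $a/b=(\sigma+1)2^{i-j-1}$ in lowest terms. If $P_1$ and $R_1$ both have degree $1$, we are in case (a). Otherwise $F$ is separable, of some degree $n$ with $\sqrt q\ge2n^2$.

Suppose $F$ is not exceptional. Then $F(X)=F(Y)$ has a non-diagonal absolutely irreducible component over $\bF_q$. On it $X$ and $Y$ have degree at most $n-1$, so its genus is at most $(n-2)^2$. By Weil's bound it has more than $6(n-1)$ rational places. At most $6(n-1)$ places are zeros or poles of $X$ or $Y$, or zeros of $X-Y$. This contradicts injectivity.

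So $F$ is exceptional. As $a/b$ is not a power of $2$, either $F$ or $1/F$ is reduced. In cases (ii)--(iv) the exponent in the numerator is odd and greater than $1$. Hence $F$ itself is reduced, $a=\sigma+1$, and $b$ is a power of $2$. Cases (iii) and (iv) give (b) and (c).

In case (ii), pass to the dual if necessary so that $P_1$ has degree $1$. Then $b$ is odd, so $b=1$, $e_0=\sigma$, $e_\infty=1$ and $B=\sigma$. But every binomial $X^\sigma+cX$ has a root in $\bF_q^*$, since $\gcd(k,m)=1$. So this case does not occur. \qed

\medskip\noindent{\bf Proof of Theorem~\ref{coef}.} On $\bT_0$ we have $H_{\alpha,\gamma}=H_{0,0}$, which permutes $\bT_0$. On $\bT_1$ we have $H_{\alpha,\gamma}=\gamma+H_{\alpha,0}$. For $\alpha\in\bF_2$ the result therefore follows from Theorem~\ref{HX}. For $\alpha\notin\bF_2$ it is enough to show that $\Tr(H_{\alpha,0}(x))$ is not constant on $\bT_1$.

Put $\eta=\alpha+\alpha^\sigma$, which is nonzero. Using $f_0(x)^\sigma=f_0(x)+x^2+x$ and $\Tr(\alpha/x)=\Tr(\alpha^2/x^2)$, we find for $x\in\bT_1$ that
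\[
\Tr(H_{\alpha,0}(x))=r+\Tr(\alpha)+\psi(x),\qquad \psi(x)=\Tr\big(\eta f_\alpha(x)/x^2\big).
\]
If $m=2$, then $\psi(\alpha)=0$ and $\psi(\alpha+1)=1$, as required. Let $m\ge3$, and write
\[
\eta f_\alpha(x)=\sum_{i=0}^{m-1}w_ix^{2^i},\qquad w_i=\eta(\epsilon_i+\alpha)\ne0,
\]
where $\epsilon_i\in\bF_2$ is the coefficient of $x^{2^i}$ in $f_0$. Note that $\epsilon_0=1$ and $\epsilon_1=0$. Put $w_m=w_0$.

For a cyclic interval $J=[v,v+l)$ in ${\bf Z}/m{\bf Z}$ with $1\le l\le m-1$, write $x^J=\prod_{i\in J}x^{2^i}$. On $\bF_q^*$ we then have
\[
\psi(x)=\Tr(w_1)+\sum_J w_{l+1}^{2^{v-1}}\,x^J .
\]
If $\psi$ is constant on $\bT_1$, then $\Tr(x)(\psi(x)+c)$ vanishes on $\bF_q$ for some constant $c$. For $2\le i\le m-1$, the monomial $x^{[0,i)}$ arises in this product, modulo $x^q-x$, in exactly three ways:
\[
x^{[0,i-1)}\cdot x^{2^{i-1}},\qquad x^{[1,i)}\cdot x,\qquad x^{[1,m)}\cdot x^{2^i}.
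\]
Hence $w_i^{1/2}+w_i+w_0=0$. In particular $w_i\ne w_0$, so $\epsilon_i=0$. Thus $f_0(x)=x$, $k=1$ and $\eta=\alpha+\alpha^2$. The same equation now reads $(\eta\alpha)^{1/2}=\eta$. So $\alpha=\eta$, that is, $\alpha=0$, a contradiction. \qed

\medskip\noindent{\bf Remark 1.} By Theorem~\ref{main}, the function behind Theorem~\ref{HX} has no exceptional analogue of the form $P^a/R^b$ in odd characteristic. There, only monomials and binomials occur. In characteristic $2$, an additive polynomial with three or more terms can occur in a reduced exceptional function only for $(a,b)=(2^k+1,2)$ or $(2^k+1,2^k)$.

\medskip\noindent{\bf Remark 2.} We have not classified all additive maps $L$ of a fixed field for which $L(x)^{\sigma+1}/x^2$ is a permutation. Corollary~\ref{fixed} needs a bound on the degrees, and we treat trace terms only in the family of Theorem~\ref{coef}. In odd characteristic, non-exceptional permutations of a similar shape do exist: \cite{chm} gives permutations $L(x)/x^{Q+1}$ of $\bF_{Q^3}$ with $L$ a trinomial. We have also not considered products $P^aR^b$ with $a,b>0$.

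\end{document}
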